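\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\geq{\geqslant}
\def\leq{\leqslant}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Harmonic moments for a BPRE with extinction]{Harmonic moments and small values for a supercritical branching process in a random environment with possible extinction}
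\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact asymptotics of the harmonic moments $\e_k[Z_n^{-r};Z_n>0]$, $r>0$, of a supercritical branching process in an i.i.d.\ random environment with general offspring laws. Extinction is allowed, and we assume only a Cram\'er condition on the probability of having a child. There is a critical order $r_k$, and there are three regimes, in which $\p_k(Z_n=j)$ is of order $\gamma_k^n$, $n^{-1/2}\gamma_k^n$ and $n^{-3/2}\gamma_k^n$. In each regime we find a necessary and sufficient condition for the asymptotics of the harmonic moments. When extinction is impossible, the Cram\'er condition is void and only the first regime occurs. We then obtain the theorem of Grama, Liu and Miqueu without any moment of the offspring mean. As applications, we give equivalents for the probability of late extinction and for the deviations of $Z_{n+1}/Z_n$.
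\end{abstract}

\maketitle

\section{Introduction}

In a branching process in a random environment (BPRE), the individuals of a generation reproduce independently according to a common law, which is drawn afresh at each generation. The model goes back to Smith and Wilkinson \cite{SW} and to Athreya and Karlin \cite{AK}. A supercritical BPRE $(Z_n)$ typically dies out or grows exponentially, and the harmonic moments
\[
H_{k,n}(r)=\e\left[Z_n^{-r};Z_n>0\mid Z_0=k\right],\qquad r>0,
\]
measure how likely it is to do neither.

For the Galton--Watson process their asymptotics is due to Ney and Vidyashankar \cite{NV}. For a BPRE, after a partial result of Huang and Liu \cite{HL}, it was found for all $r>0$ by Grama, Liu and Miqueu \cite[Theorem 2.1]{GLM} under three restrictions: every individual has a child, an $L\log L$ condition holds, and the offspring mean has a moment of high enough order. Gonz\'alez, Minuesa, del Puerto and Vidyashankar \cite{GMPV} recently obtained the same phase transition with immigration, again for nondecreasing processes.

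Less is known when individuals may die childless. Bansaye and B\"oinghoff \cite{BB} proved that $\p(Z_n=j\mid Z_0=k)$ has an exponential rate. B\"oinghoff \cite{Bo} found equivalents for fractional linear laws, and Afanasyev \cite{Af1,Af2} studied the process conditioned to die out late. Shklyaev \cite{Sh} obtained, under moment assumptions, exact lower deviations in the zone where they follow those of the associated random walk. The equivalent of $\p(Z_n=j\mid Z_0=k)$ for general offspring laws is stated as an open problem in \cite[Section 2]{GLM2}. The main obstacle is that the natural change of measure may make the environment critical, a case also set aside in \cite[Section 1]{GMPV}.

In this paper we solve this problem under a Cram\'er condition, and we determine the harmonic moments of all orders. We also identify the exact integrability condition that these asymptotics require.

We first describe the result in a simple situation. Let $p_i$ be the probability of having $i$ children given the environment, $m_0=\sum_i ip_i$, and $Z_0=1$. Suppose that $p_0$ is bounded away from $1$, that $\p(p_0p_1>0)>0$, that $X=\log m_0$ is nonlattice, and that $W_1=Z_1/m_0$ satisfies $\e W_1(\log^+W_1)^2<\infty$. Put
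\[
\gamma=\lim_{n\to\infty}\p(Z_n=1)^{1/n},\qquad c_r=\e m_0^{-r},\qquad r_1=\inf\{r\geq0:c_r\leq\gamma\}.
\]
Then $H_{1,n}(r)$ is equivalent to a positive constant times the following quantity:
\[
\begin{array}{l|ccc}
 & r<r_1 & r=r_1 & r>r_1\\ \hline
\text{strong regime} & c_r^n & n\gamma^n & \gamma^n\\
\text{intermediate regime} & c_r^n & \gamma^n & n^{-1/2}\gamma^n\\
\text{weak regime} & c_r^n & n^{-1/2}\gamma^n & n^{-3/2}\gamma^n
\end{array}
\]
The last column also gives the behavior of $\p(Z_n=j)$. The regime is strong if $\e[Xm_0^{-r_1}]>0$. Otherwise it is intermediate or weak according as $\sum_n\gamma^{-n}\p(Z_n=1)$ diverges or converges. The first row is the behavior found in \cite{GLM} when $p_0=0$. The other two rows cannot occur in that setting.

The proof cuts the trajectory into excursions above a large level and reassembles them by renewal theory, in the spirit of Vere-Jones \cite{VJ}. After the change of measure used in \cite{HL,GLM}, the logarithm of an excursion is a perturbation of the associated random walk. When this walk is centered, we need a local limit theorem for the perturbed chain. We obtain it from two facts. The error made in one generation is governed by a nonnegative kernel that decreases with the population size (Lemma \ref{lem-one}). The probability of an excursion depends smoothly on its starting point, uniformly in its length, because it is determined by a bounded number of longest-lived families (Lemma \ref{lem-mix}).

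Section \ref{sec-main} contains the precise statements. The main theorems are proved in Section \ref{sec-proofs} and the applications in Section \ref{sec-appl}. The letters $c$ and $C$ stand for positive finite constants that may change at each occurrence.

\section{Main results}\label{sec-main}

Let $\xi=(\xi_n)_{n\geq0}$ be an i.i.d.\ sequence, each $\xi_n$ determining a law $(p_i(\xi_n))_{i\geq0}$ with mean $m_n\in(0,\infty)$. The BPRE is given by
\[
Z_{n+1}=\sum_{i=1}^{Z_n}N_{n,i},
\]
where, given $\xi$, the $N_{n,i}$ are independent and $N_{n,i}$ has law $(p_j(\xi_n))_j$. We write $\p_\xi$ for the quenched law, $\p_k$ for the annealed law with $Z_0=k$, $\p=\p_1$ and $p(i,j)=\p_i(Z_1=j)$. Set
\[
p_i=p_i(\xi_0),\quad \bar p=1-p_0,\quad X=\log m_0,\quad S_n=\sum_{l<n}\log m_l,\quad W_n=e^{-S_n}Z_n,
\]
and let $W$ be the limit of the martingale $(W_n)$. Note that $0<\bar p\leq m_0$. We always assume that $\mu=\e X\in(0,\infty]$.

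Let $c_r=\e m_0^{-r}$ and $c_r'=-\e[Xm_0^{-r}]$. When $c_r<\infty$, we denote by $\p_k^{(r)}$ the law of the BPRE obtained by giving the law of each $\xi_n$ the density $m_n^{-r}/c_r$. Put
\[
M_i=\frac1i\sum_{l=1}^iN_{0,l},\qquad c_r(i)=\e\left[M_i^{-r};M_i>0\right].
\]
We use the following conditions, where $d\in\{1,2\}$:
\begin{align*}
\CC(r):&\qquad \e\,\bar p^{\,-s}<\infty\ \text{ for some } s>r;\\
\DD_d(r):&\qquad \sum_{i\geq2}\frac{(\log i)^{d-1}}{i}\,|c_r(i)-c_r|<\infty .
\end{align*}
The second one follows from a familiar moment condition.

\begin{proposition}\label{prop-moment}
Let $r>0$. If $\CC(r)$ holds and $\e[\bar p^{\,-r}W_1(\log^+W_1)^d]<\infty$, then $\DD_d(r)$ holds.
\end{proposition}

A state $j$ is accessible from $i$ if $\p_i(Z_n=j)>0$ for some $n\geq0$. Since $\mu>0$, arbitrarily large states are accessible from any $i\geq1$. Let $\cI$ be the set of positive states accessible from every positive state.

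If $p_0=0$ a.s., then $\cI$ is empty and we put $\gamma_*=0$. Otherwise, fix $o_*\geq1$ with $\p(p_0p_{o_*}>0)>0$. Then $p(i,o_*)>0$ for all $i\geq1$. Hence $\cI$ is the irreducible aperiodic class of $o_*$, and the process can leave it only by dying out. By supermultiplicativity (see \cite[Theorem 2.1]{BB}),
\[
\gamma_*=\lim_{n\to\infty}\p_i(Z_n=j)^{1/n}\in(0,1]
\]
exists and is the same for all $i,j\in\cI$, and $\p_j(Z_n=j)\leq\gamma_*^n$. Define
\[
\gamma_k=\max\{\gamma_*,\e p_1^k\},\qquad r_k=\inf\{r\geq0:c_r\leq\gamma_k\}\in[0,\infty].
\]
To keep the statements short we assume that
\begin{equation}\label{notie}
\e p_1^k\neq\gamma_*\quad\text{if }\gamma_*>0 .
\end{equation}
This is automatic for $k\in\cI$, hence for every $k$ if $\p(p_0p_1>0)>0$. Remark \ref{rem-tie} treats the remaining case. The reference state is $o=o_*$ if $\gamma_*>\e p_1^k$, and $o=k$ otherwise.

Suppose that $r_k<\infty$ and that $\CC(r_k)$ holds. We shall see that $r_k>0$. By continuity $c_{r_k}=\gamma_k$, and $c'_{r_k}\leq0$. We call the regime
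\begin{itemize}
\item \emph{strong} if $c'_{r_k}<0$;
\item \emph{intermediate} if $c'_{r_k}=0$ and $\sum_n\gamma_k^{-n}\p_o(Z_n=o)=\infty$;
\item \emph{weak} if $c'_{r_k}=0$ and $\sum_n\gamma_k^{-n}\p_o(Z_n=o)<\infty$.
\end{itemize}
The names come from \cite{BB,Bo}, where fractional linear laws are classified by the sign of $\e[Xe^{-X}]$. Let $A_{k,n}(r)=c_r^n$ for $r<r_k$. For $r_k\leq r\leq\infty$, define $A_{k,n}(r)$ by
\[
\begin{array}{c|ccc}
 & \text{strong} & \text{intermediate} & \text{weak}\\ \hline
r=r_k & n\gamma_k^n & \gamma_k^n & n^{-1/2}\gamma_k^n\\
r>r_k & \gamma_k^n & n^{-1/2}\gamma_k^n & n^{-3/2}\gamma_k^n
\end{array}
\]

One entry needs a convention. If $X$ is nonconstant and supported by $a+b\mathbb Z$ with $b>0$ maximal, put $\vartheta=e^{2\pi\mathrm{i}a/b}$. Otherwise put $\vartheta=1$. Let $\mathbb G$ be the closure of $\{\vartheta^n:n\geq0\}$. For the normalization $n^{-3/2}\gamma_k^n$, and only for it, a limit below means an expression $\Psi(\vartheta^n)+o(1)$ with $\Psi$ continuous on $\mathbb G$, and a positive limit means $\Psi>0$. When $\vartheta=1$ this is an ordinary limit.

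\begin{theorem}\label{thm-main}
Let $k\geq1$, and consider the assertion
\begin{equation}\label{main}
\lim_{n\to\infty}\frac{H_{k,n}(r)}{A_{k,n}(r)}=C(k,r)\in(0,\infty).
\end{equation}
\begin{enumerate}
\item[a)] Let $0<r<r_k$ and assume $\CC(r)$. Then \eqref{main} holds if and only if $\DD_1(r)$ holds. In that case $C(k,r)=\e_k^{(r)}[W^{-r};\cN]$, where $\cN=\{Z_n>0\text{ for all }n\}$.
\end{enumerate}
Assume now that $r_k<\infty$ and that $\CC(r_k)$ holds.
\begin{enumerate}
\item[b)] In the strong regime, \eqref{main} holds for every $r>r_k$. It holds for $r=r_k$ if and only if $\DD_1(r_k)$ holds.
\item[c)] In the intermediate and weak regimes, \eqref{main} holds for all $r\geq r_k$ if and only if $\DD_2(r_k)$ holds.
\end{enumerate}
In a), and in b) with $r=r_k$, the ratio tends to infinity when the condition fails.
\end{theorem}

The second theorem answers the question raised in \cite{GLM2}.

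\begin{theorem}\label{thm-small}
Assume that $r_k<\infty$ and that $\CC(r_k)$ holds. Outside the strong regime, assume also $\DD_2(r_k)$. Then for every $j\geq1$,
\[
\lim_{n\to\infty}\frac{\p_k(Z_n=j)}{A_{k,n}(\infty)}=q_{k,j}\in[0,\infty),
\]
and $q_{k,j}>0$ if $j$ is accessible from $o$.
\end{theorem}

If $p_0=0$ a.s., then $\CC(r)$ always holds, $\gamma_k=\e p_1^k$, and $c_r'<0$ for all $r>0$. This gives the following form of \cite[Theorem 2.1]{GLM}.

\begin{corollary}
Assume only that $p_0=0$ a.s.\ and $\p(p_1=1)<1$. Then \eqref{main} holds for every $r>r_k$. For a finite $r\in(0,r_k]$ it holds if and only if $\DD_1(r)$ does, and in particular if $\e W_1\log^+W_1<\infty$.
\end{corollary}

In \cite{GLM} it is assumed, for every $r$, that $\e m_0^{r_k+\eps}<\infty$ and $\e W_1\log^+Z_1<\infty$. Here even $\e\log m_0$ may be infinite. When extinction is possible, we do not have a closed formula for $\gamma_*$, and so the regime is not given by an explicit moment criterion.

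\begin{remark}
Condition $\CC(r_k)$ cannot be omitted. Let $\p(\bar p\leq t)=(1-\log t)^{-2}$ for $0<t\leq1$, and let the number of children be $1$ or $\lceil4/\bar p\rceil$ with probability $\bar p/2$ each. Then $2\leq m_0\leq3$ and $\e|\log\bar p|<\infty$, so the process survives with positive probability \cite{SW}. By Markov's inequality, $\p(1\leq Z_n\leq4^n)\geq c$ for large $n$. Moreover
\[
p(i,1)\geq c\,\p(1/2\leq i\bar p\leq1)\geq c(1+\log i)^{-3}.
\]
Hence $\p(Z_n=1)\geq cn^{-3}$, so that $\gamma_1=1$, $r_1=0$ and $c'_{r_1}<0$. Yet $H_{1,n}(r)\to0$ for $r>0$, since all positive states are transient.
\end{remark}

As an application we obtain the value of the constant for $r>r_k$, and equivalents for the extinction time $T_0=\inf\{n:Z_n=0\}$ and for the ratio $R_n=Z_{n+1}/Z_n$.

\begin{theorem}\label{thm-appl}
Under the assumptions of Theorem \ref{thm-small}, the following hold.
\begin{enumerate}
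\item[a)] For $r>r_k$, we have $C(k,r)=\sum_{j\geq1}q_{k,j}j^{-r}$.
\item[b)] If $\p(p_0>0)>0$, then $\p_k(n<T_0<\infty)/A_{k,n}(\infty)$ has a finite positive limit.
\item[c)] If a Borel set $D$ satisfies $\p(M_j-m_0\in D)=O(j^{-r})$ for some $r>r_k$, then
\[
\lim_{n\to\infty}\frac{\p_k(Z_n>0,\ R_n-m_n\in D)}{A_{k,n}(\infty)}=\sum_{j\geq1}q_{k,j}\,\p(M_j-m_0\in D).
\]
\end{enumerate}
\end{theorem}

\section{Proof of main theorems}\label{sec-proofs}

Section \ref{ss-aux} gathers the tools and proves Proposition \ref{prop-moment}. Sections \ref{ss-pos} and \ref{ss-zero} study the excursions above a large level. Theorem \ref{thm-small} is proved in Section \ref{ss-small}, and Theorem \ref{thm-main} in Sections \ref{ss-main} and \ref{ss-nec}.

\subsection{Auxiliary results}\label{ss-aux}

Whenever $r>0$ and $\CC(r)$ holds, $\delta\in(0,r)$ denotes a number with $\e\bar p^{\,-r-2\delta}<\infty$. For $t>0$ put $w(t)=t^{-r-2}(1+t^{r/2})$ and
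\[
\kappa_i(t)=\e\left[(t-M_i)^+-(t-m_0)^+;\ \bar p\leq2t\right].
\]

\begin{lemma}\label{lem-one}
Let $r>0$ and assume $\CC(r)$.
\begin{enumerate}
\item[a)] We have $\kappa_i(t)\downarrow0$ as $i\to\infty$, and $\kappa_i(t)\leq C\min(t,t^{1+r+\delta})$.
\item[b)] There are functions $\rho_i$ such that $\int_0^\infty w(t)\sup_{T\leq i\leq3T}|\rho_i(t)|\,dt\leq CT^{-\delta}$ for $T\geq1$, and such that, for every $G\in C^2(0,\infty)$ with $G(\infty)=0$ and $G''=O(w)$,
\begin{equation}\label{onestep}
\e[G(M_i);M_i>0]-\e G(m_0)=\int_0^\infty G''(t)\,(\kappa_i(t)+\rho_i(t))\,dt.
\end{equation}
\item[c)] The function $\Delta(T)=r(r+1)c_r^{-1}\int_0^\infty t^{-r-2}\kappa_{\lceil T\rceil}(t)\,dt$ decreases to $0$, and
\[
c_r(i)/c_r=1+\Delta(i)+O(i^{-\delta}).
\]
For any $\beta>0$, condition $\DD_d(r)$ is equivalent to $\sum_{z\geq1}z^{d-1}\Delta(e^{\beta z})<\infty$.
\end{enumerate}
\end{lemma}

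\begin{proof}
Given $\xi$, the variable $M_{i+1}$ is an average of $i+1$ variables distributed as $M_i$. Jensen's inequality and the law of large numbers therefore give $\kappa_i\downarrow0$. Also $\kappa_i(t)\leq t\,\p(\bar p\leq2t)$, which proves a).

We have $G(x)=\int_0^\infty G''(t)(t-x)^+dt$ for $x>0$. By Fubini's theorem, \eqref{onestep} holds with
\[
\rho_i(t)=-t\,\p(M_i=0,\ \bar p\leq2t)+\e\left[(t-M_i)^+;\ M_i>0,\ \bar p>2t\right].
\]
Given $\xi$, the variable $iM_i$ dominates a binomial variable with parameters $i$ and $\bar p$. Hence $\p_\xi(M_i<\bar p/2)\leq e^{-i\bar p/8}$ by Chernoff's bound. Since $M_i>0$ implies $M_i\geq1/i$,
\[
|\rho_i(t)|\leq t\,\e\left[e^{-i\bar p/8};\ t\geq\min(\bar p/2,1/i)\right].
\]
The integral in b) is thus at most $C\e[e^{-T\bar p/8}(\bar p^{\,-r}+T^r)]\leq CT^{-\delta}\e\bar p^{\,-r-\delta}$. Part c) follows by taking $G(t)=t^{-r}$ and using the monotonicity of $\Delta$.
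\end{proof}

We shall apply \eqref{onestep} to $G(t)=t^{-r}v(x+\log t)$, for which
\begin{equation}\label{Gsecond}
G''(t)=t^{-r-2}\big(r(r+1)v-(2r+1)v'+v''\big)(x+\log t).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-moment}]
Treating the cases $t\geq m_0/2$ and $t<m_0/2$ separately, we see that $(t-M_i)^+-(t-m_0)^+\leq2t|M_i/m_0-1|$. Hence $\Delta(i)\leq C\e[\bar p^{\,-r}|M_i/m_0-1|]$. Truncating the variables $N_{0,l}/m_0$ at $\sqrt i$ and bounding the variance of the truncated part gives
\[
\e_\xi|M_i/m_0-1|\leq i^{-1/4}+2\e_\xi[W_1;W_1>\sqrt i].
\]
So $\Delta(e^{2z})\leq Ce^{-z/2}+C\e[\bar p^{\,-r}W_1;\log W_1>z]$, and Lemma \ref{lem-one} c) applies.
\end{proof}

The next lemma is the source of regularity in the initial state.

\begin{lemma}\label{lem-mix}
Let $J,m\geq1$, and let $E$ be an event determined by $(Z_n\wedge J)_{1\leq n\leq m}$. There is a finite measure $\sigma$ on $[0,1]$ such that
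\[
\p_i(E)=\binom iJ\int s^{i-J}\sigma(ds)\qquad\text{for all }i\geq J.
\]
\end{lemma}

\begin{proof}
Give each ancestor a score, equal to the last time $n\leq m$ at which its family is alive plus an independent uniform variable on $(0,1)$. Given $\xi$, the scores are i.i.d.\ with a continuous distribution function $F_\xi$. Let $Z_n'$ be the total size of the $J$ families with the highest scores. If another family is alive at a time $n\leq m$, then so are these $J$ families. Hence $Z_n\wedge J=Z_n'\wedge J$ for $n\leq m$. Choosing which ancestors have the highest scores, we get $\p_i(E)=\binom iJ\e_J[F_\xi(\Theta)^{i-J};E]$, where $\Theta$ is the smallest of the $J$ scores.
\end{proof}

Part b) of the following lemma is proved in \cite[Proposition 2.2]{BB} under other assumptions.

\begin{lemma}\label{lem-class}
\begin{enumerate}
\item[a)] If $j\geq1$ and $j\notin\cI$, then $p(i,j)=0$ for $i>j$, and $p(j,j)=\e p_1^j$.
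\item[b)] If $r>0$, $\CC(r)$ holds and $c_r'=0$, then $\gamma_*\geq c_r$.
\item[c)] If $0<r<r_k$ and $\CC(r)$ holds, then $c_r'<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Suppose that $\p_i(Z_1=j,p_0>0)>0$. Letting the additional individuals die childless, we get $p(i',j)>0$ for all $i'\geq i$, and so $j\in\cI$. Thus a state $j\notin\cI$ can be entered only in an environment with $p_0=0$.

b) Here $\p(X<0)>0$, so $\cI$ is not empty. Under $\p^{(r)}$ the walk $S_n$ is centered with finite positive variance. By the central limit theorem, for large $n$ and $|x|\leq\sqrt n$,
\[
\p(|x+S_n|\leq\sqrt n/2)\geq c\,c_r^ne^{-2r\sqrt n}.
\]
Given $0<\lambda<c_r$, fix $n$ such that this is at least $2\lambda^n$. As $i\to\infty$, $\log(Z_n/i)-S_n\to0$ in $\p_i$-probability. So, for a large $i_0\in\cI$, the finite set $J=\{i\in\cI:|\log(i/i_0)|\leq\sqrt n\}$ satisfies $\p_i(Z_n\in J)\geq\lambda^n$ for all $i\in J$. Iterating gives $\gamma_*\geq\lambda$.

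c) We have $c'_{0+}=-\mu<0$. If $c_r'\geq0$, then $c_s'=0$ for some $s\in(0,r]$. By b), $c_s\leq\gamma_k$, so $r_k\leq r$.
\end{proof}

Let $\cA$ be the space of real sequences $\Psi(\vartheta^n)+o(1)$ with $\Psi$ continuous on $\mathbb G$. By compactness, these are exactly the sequences that have a finite limit along every subsequence on which $\vartheta^n$ converges. Membership in $\cA$ can therefore be proved by dominated convergence. The space $\cA$ is invariant under shifts and closed for the seminorm $\limsup_n|t_n|$. By Weyl's theorem its elements converge in the Ces\`aro sense.

Let $\cS$ be the space of sequences $(t_n)_{n\geq0}$ with $(n^{3/2}t_n)\in\cA$, and $\cE$ the space of exponentially decaying sequences. The next lemma is an elementary variant of results of Chover, Ney and Wainger \cite{CNW}.

\begin{lemma}\label{lem-seq}
\begin{enumerate}
\item[a)] Each of $\cE$ and $\cS$ is closed under convolution. If it contains a sequence $g\geq0$ with $g_0=0$ and $\sum_ng_n<1$, then it contains $\sum_{l\geq0}g^{*l}$.
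\item[b)] Let $\sqrt n\,t_n\to t$. If $s_n=O(n^{-3/2})$, then $\sqrt n\,(s*t)_n\to t\sum_ls_l$. If $\sqrt n\,s_n\to s$, then $(s*t)_n\to\pi st$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\cE$, use generating functions. The stability of $\cS$ under convolution and the first claim in b) follow by splitting the convolution at $n/2$ and using dominated convergence. The second claim in b) is a Riemann sum. Finally, if $l$ integers add up to $n$, then one of them is at least $n/l$. So $n^{3/2}g^{*l}_n\leq Cl^{5/2}(\sum_ig_i)^{l-1}$, which is summable in $l$.
\end{proof}

We end with the facts needed about the walk. The use of Spitzer's identity for such local theorems is classical; see Le Page and Peign\'e \cite{LP}.

\begin{lemma}\label{lem-rw}
Let $r>0$, and assume $\CC(r)$ and $c_r'=0$. Write $\bP=\p^{(r)}$ and $L_n=\min_{0\leq l\leq n}S_l$. There are an integer $b_0\geq1$ and constants $c,C$ such that, for all $x,y\geq0$,
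\begin{gather}
\bP(x+L_n\geq0)\leq\frac{C(1+x)}{\sqrt{n+1}},\qquad \lim_{n}\sqrt n\,\bP(x+L_n\geq0)\text{ exists and is }\geq c(1+x),\label{rw1}\\
\bP(x+L_n\geq0,\ x+S_n\in[y,y+1])\leq C(1+x)(1+y)(n+1)^{-3/2},\label{rw2}\\
\sum_{n\geq0}\bP(x+L_n\geq0,\ x+S_n\in[y,y+1])\leq C(1+x\wedge y),\label{rw3}\\
\liminf_{n}n^{3/2}\,\bP(x+L_n\geq0,\ x+S_n\in[y,y+b_0])\geq c(1+x)(1+y).\label{rw4}
\end{gather}
Moreover $(\bE g(-L_n,S_n-L_n))_n\in\cS$ for every continuous compactly supported $g$ on $[0,\infty)^2$.
\end{lemma}

\begin{proof}
The walk is centered with finite positive variance. For such walks, \eqref{rw1} is due to Kozlov \cite{Ko}, and \eqref{rw2} is \cite[Lemma 2.2]{AS}.

Let $\zeta_n$ and $\pi_n$ be the laws of $(-L_n,S_n-L_n)$ and $(S_n^-,S_n^+)$. Splitting at the first minimum and using duality gives $\sum_n\zeta_n=U^-\otimes U^+$. Here $U^-$ and $U^+$ are the renewal measures on $[0,\infty)$ of the strict descending and weak ascending ladder heights. These heights have finite means, so $U^\pm[x,x+1]\leq C$ and $U^\pm[0,x]\geq c(1+x)$; see \cite[Chapters XII and XVIII]{Fe}. The sum in \eqref{rw3} is at most $CU^-[(x-y-1)^+,x]$, which proves \eqref{rw3}.

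Spitzer's identity \cite{Sp} states that $\sum_ns^n\zeta_n$ is the convolution exponential of $\sum_{n\geq1}s^n\pi_n/n$. Differentiating in $s$, we get
\begin{equation}\label{spitzer}
n^{3/2}\zeta_n(g)=\sum_{l<n}\int\sqrt n\,\bE g(u+S_{n-l}^-,v+S_{n-l}^+)\,\zeta_l(du,dv).
\end{equation}
The local limit theorems of Gnedenko and Stone \cite{Fe,St} give three facts. We have $\sup_t\bP(S_n\in[t,t+1])\leq Cn^{-1/2}$. We have $(\sqrt n\,\bE h(S_n))\in\cA$ for continuous compactly supported $h$. For a suitable $b_0$, we have $\liminf_n\sqrt n\,\bP(S_n\in[t,t+b_0])\geq c$ for every $t$.

If $g$ has compact support, the integrals in \eqref{spitzer} are over a fixed compact set, whose $\zeta_l$-mass is $O(l^{-3/2})$ by \eqref{rw2}. The terms $l>n/2$ contribute $O(n^{-1/2})$, and dominated convergence applies to the others. This proves the last assertion.

For \eqref{rw4}, let $g$ be the indicator of $\{(u,v):u\leq x,\ x-u+v\in[y,y+b_0]\}$. If $u\leq x$, $v\leq y$ and $x-u+v+s\in[y,y+b_0]$, then $g(u+s^-,v+s^+)=1$. Fatou's lemma in \eqref{spitzer} gives the lower bound $cU^-[0,x]U^+[0,y]$.
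\end{proof}

\subsection{Excursions with positive drift}\label{ss-pos}

For a large integer $N$, let $\tau=\inf\{n\geq1:Z_n\leq N\}$. Suppose that $s>0$, $\CC(s)$ holds and $c_s<\lambda$. By Lemma \ref{lem-one}, $c_s(i)$ is bounded, and it is at most $\lambda$ for $i>N$ if $N$ is large. The Markov property then gives
\begin{equation}\label{lyap}
\e_i[Z_n^{-s};Z_n>0,\ \tau\geq n]\leq C\lambda^ni^{-s},\qquad i\geq1,\ n\geq0.
\end{equation}
Given $r>0$ satisfying $\CC(r)$, define the kernel $K(i,j)=c_r^{-1}(i/j)^rp(i,j)\one_{\{j>N\}}$ on the positive integers, so that
\[
K^ng(i)=c_r^{-n}i^r\,\e_i[Z_n^{-r}g(Z_n);\tau>n].
\]
The mass removed by the killing is controlled by
\begin{equation}\label{killed}
\e[M_i^{-r};0<iM_i\leq N]\leq(N/i)^\delta c_{r+\delta}(i)\leq C(N/i)^\delta .
\end{equation}

\begin{proposition}\label{prop-pos}
Assume $\CC(r)$ and $c_r'<0$, and let $N$ be large. Then $K^n1(i)$ has a limit in $[0,\infty]$ for each $i\geq1$, and this limit is positive for large $i$. It is finite for all $i$ if $\DD_1(r)$ holds, and infinite for all large $i$ otherwise.
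\end{proposition}

\begin{proof}
Take $\delta$ so small that $c_{r+\delta}<c_r$, and let $g(j)=j^{-\delta}$. By \eqref{lyap}, $K^ng(i)\leq C\theta^ni^{-\delta}$ for some $\theta<1$. By Lemma \ref{lem-one} and \eqref{killed}, $K1=1+\Delta+O(g)$. Hence $a_n=K^n1(i)$ satisfies
\[
a_0=1,\qquad a_{n+1}=a_n+K^n\Delta(i)+O(\theta^ni^{-\delta}).
\]
As $\Delta\geq0$, the limit exists, and $a_n\geq1/2$ for all $n$ if $i$ is large.

Choose $\beta>0$ with $\theta_1=e^{\beta\delta}\theta<1$. Since $\Delta\leq\Delta(e^{\beta n})+\Delta(1)e^{\beta\delta n}g$, we get
\[
a_{n+1}\leq(1+\Delta(e^{\beta n}))a_n+C\theta_1^n .
\]
So $(a_n)$ is bounded under $\DD_1(r)$. Now take instead $\beta$ with $c_re^{r\beta}>1$. Then $K^n(i,\cdot)$ gives mass at most $i^r(c_re^{r\beta})^{-n}\to0$ to $(e^{\beta n},\infty)$. For large $i$ it follows that $K^n\Delta(i)\geq\Delta(e^{\beta n})/4$ eventually. So $a_n\to\infty$ if $\DD_1(r)$ fails.
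\end{proof}

\subsection{Excursions with zero drift}\label{ss-zero}

\begin{proposition}\label{prop-zero}
Assume $\CC(r)$, $c_r'=0$ and $\DD_2(r)$, and let $N$ be large.
\begin{enumerate}
\item[a)] There is a finite set $J$ such that $\liminf_nn^{3/2}K^n(i,J)>0$ for all large $i$.
\item[b)] If $g(j)=O(j^{-\alpha})$ for some $\alpha>0$, then $(K^ng(i))_n\in\cS$ for every $i\geq1$.
\item[c)] For every $i\geq1$, $\sqrt n\,K^n1(i)$ has a finite limit, which is positive for large $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $j>N$ put $x_j=\log(j/N)$ and $\ell_j=\lceil x_j\rceil$. For integers $z\geq1$ let $I_z=\{j>N:\ell_j=z\}$. A function $v$ on $\mathbb R$ is also regarded as the function $j\mapsto v(x_j)$. For $v\in C^2(\mathbb R)$, set
\[
\|v\|_z=\sup_{[z-1,z]}(|v|+|v'|+|v''|).
\]
In Steps 1 to 3 the constants do not depend on $N$.

\medskip\noindent\emph{Step 1: the error in one generation.}
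For $j>N$ and $G(t)=t^{-r}v(x_j+\log t)$, write
\[
Vv(j):=Kv(j)-\bE v(x_j+X)=V_1v(j)-V_2v(j),
\]
where
\[
c_rV_1v(j)=\e[G(M_j);M_j>0]-\e G(m_0),\qquad c_rV_2v(j)=\e[G(M_j);0<jM_j\leq N].
\]
Let $\omega\geq0$ be nondecreasing on $[1,\infty)$, with $\omega(z)/z$ nonincreasing. Let $(v_n)$ be a finite or countable family of $C^2$ functions vanishing on $(-\infty,-1]$, such that $\sum_n\|v_n\|_z\leq\omega(z\vee1)$ for all integers $z\geq0$. We claim that, for $z\geq1$,
\begin{equation}\label{defect}
\sum_n\sup_{I_z}|V_1v_n|\leq Ce_N(z)\omega(z),\qquad \sum_n\sup_{I_z}|V_2v_n|\leq Ce^{-\delta z}\omega(z),
\end{equation}
where, with $T=Ne^{z-1}$,
\[
e_N(z)=\Delta(T)+T^{-\delta}+\int_{e^z}^\infty t^{-r-2}(\log t)\,\kappa_N(t)\,dt .
\]
The second bound follows from \eqref{killed}, since only $\|v_n\|_0$ is involved. For the first, \eqref{Gsecond} and the properties of $\omega$ show that the corresponding functions $G_{n,j}$ satisfy
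\[
\sum_n\sup_{j\in I_z}|G_{n,j}''(t)|\leq C\omega(z)\,t^{-r-2}(1+z^{-1}\log^+t).
\]
For $j\in I_z$ we have $T\leq j\leq3T$ and $\kappa_j\leq\kappa_{\lceil T\rceil}\leq\kappa_N$. Now apply \eqref{onestep}, and split the integral against $\kappa_j$ at $t=e^z$. This proves \eqref{defect}. By $\DD_2(r)$, Lemma \ref{lem-one} and dominated convergence,
\[
\eps_N:=\sum_{z\geq1}z\,e_N(z)\longrightarrow0\qquad\text{as }N\to\infty .
\]

\medskip\noindent\emph{Step 2: comparison with the walk.}
Fix a nondecreasing $C^2$ function $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $\phi\in C^2(\mathbb R)$ with $\phi,\phi',\phi''$ bounded, put
\[
u_n(x)=\bE[\phi(x+S_n)\chi(x+L_n)].
\]
Then $u_n$ vanishes on $(-\infty,-1]$. For $x\geq0$ we have $u_0(x)=\phi(x)$ and $u_{n+1}(x)=\bE u_n(x+X)$. Telescoping gives, for $i>N$,
\begin{equation}\label{duhamel}
K^n\phi(i)=u_n(x_i)+\sum_{l=0}^{n-1}K^lVu_{n-1-l}(i)=u_n(x_i)+\Sigma_n^{(1)}+\Sigma_n^{(2)},
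\end{equation}
where $\Sigma_n^{(1)}$ collects the terms $l<n/2$ and $\Sigma_n^{(2)}$ the others. Let
\[
\omega_\phi(z)=\sum_{y\geq0}\min(z,y+1)\|\phi\|_y,\qquad 1\leq z\leq\infty .
\]
Differentiating under the expectation, we find
\[
\|u_n\|_z\leq C\sum_{y\geq0}\|\phi\|_y\,\bP(z+1+L_n\geq0,\ |z+S_n-y|\leq1).
\]
If $\omega_\phi(\infty)<\infty$, then \eqref{rw2} and \eqref{rw3} give
\begin{equation}\label{ubounds}
\|u_n\|_z\leq C\omega_\phi(\infty)(z\vee1)(n+1)^{-3/2},\qquad \sum_n\|u_n\|_z\leq C\omega_\phi(z\vee1).
\end{equation}
Both bounds have the form required in Step 1. We use the first for $\Sigma_n^{(1)}$ and the second for $\Sigma_n^{(2)}$.

\medskip\noindent\emph{Step 3: upper bounds.}
We show that for large $N$, all $i>N$ and all $y\geq1$,
\begin{equation}\label{apriori}
\sum_{n\geq0}K^n(i,I_y)\leq C(\ell_i\wedge y),\qquad K^n(i,I_y)\leq C\ell_i\,y\,(n+1)^{-3/2}.
\end{equation}
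Let $\phi^y$, $y\geq1$, be translates of a fixed $C^2$ function, with
\[
\one_{[y-1,y-1+b_0]}\leq\phi^y\leq\one_{(y-2,y+b_0)}.
\]
Then $K^n(i,I_y)\leq K^n\phi^y(i)$ and $\omega_{\phi^y}(z)\leq C(z\wedge y)$. The corresponding $u_n$ are nonnegative, so $Vu_n\leq|V_1u_n|$.

Let $\Theta_n=\sup_{i,y}(\ell_i\wedge y)^{-1}\sum_{l\leq n}K^l(i,I_y)$, so that $\Theta_0\leq1$. Summing \eqref{duhamel} over the times up to $n$, and using \eqref{defect} and \eqref{ubounds}, we get
\[
\sum_{l\leq n}K^l(i,I_y)\leq C(\ell_i\wedge y)+C\Theta_{n-1}\sum_z(\ell_i\wedge z)(z\wedge y)e_N(z).
\]
Since $(\ell_i\wedge z)(z\wedge y)\leq z(\ell_i\wedge y)$, this gives $\Theta_n\leq C+C\eps_N\Theta_{n-1}$. The first bound follows once $C\eps_N\leq1/2$.

Next let $\Theta_n'=\sup_{l\leq n}\sup_{i,y}(l+1)^{3/2}K^l(i,I_y)/(\ell_iy)$. Treating the two sums in \eqref{duhamel} separately,
\[
n^{3/2}K^n(i,I_y)\leq C\ell_iy+Cy\sum_z(\ell_i\wedge z)ze_N(z)+C\Theta_{n-1}'\ell_i\sum_zz(z\wedge y)e_N(z).
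\]
Hence $\Theta_n'\leq C+C\eps_N\Theta_{n-1}'$, which proves the second bound. From now on $N$ is fixed.

\medskip\noindent\emph{Step 4: the main term and a lower bound.}
For real $y\geq1$, put
\[
\eta(y)=\sum_{z\geq1}z\,(e_N(z)+e^{-\delta z})\min(1,z/y).
\]
This function is bounded and tends to $0$ as $y\to\infty$. If $\omega_\phi(\infty)<\infty$, then \eqref{defect}, \eqref{ubounds} and \eqref{apriori} give
\begin{equation}\label{sigmas}
n^{3/2}|\Sigma_n^{(1)}|\leq C\ell_i\,\eta(\ell_i)\,\omega_\phi(\infty),\qquad
n^{3/2}|\Sigma_n^{(2)}|\leq C\ell_i\sum_{y\geq0}(y+1)\eta(y+1)\|\phi\|_y .
\end{equation}
For each $x$ we have $(u_n(x))\in\cS$. For compactly supported $\phi$ this is the last assertion of Lemma \ref{lem-rw}, and the general case follows by truncation from \eqref{ubounds}. Since $\sum_{j'}K(j,j')\ell_{j'}<\infty$, dominated convergence gives $(Vu_n(j))\in\cS$ for each $j>N$.

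In $n^{3/2}\Sigma_n^{(1)}$, the term with time $l$ and state $j\in I_z$ is bounded by a constant times $K^l(i,j)\,z\,(e_N(z)+e^{-\delta z})$. This is summable in $(l,j)$ by \eqref{apriori}. Therefore
\begin{equation}\label{mainterm}
\big(u_n(x_i)+\Sigma_n^{(1)}\big)_n\in\cS .
\end{equation}
Let $J_y=\{j>N:y-2<x_j<y+b_0\}$. Taking $\phi=\phi^y$ in \eqref{duhamel}, and using \eqref{rw4} and \eqref{sigmas}, we find $y_0$ such that
\begin{equation}\label{lower}
\liminf_nn^{3/2}K^n(i,J_y)\geq c\,\ell_i\,y\qquad\text{whenever }\ell_i\geq y_0\text{ and }y\geq y_0 .
\end{equation}
This proves a).

\medskip\noindent\emph{Step 5: the local limit.}
Fix $j>N$ and let $\psi_m(i)=K^m(i,j)$ for $m\geq1$. In this step the constants may depend on $j$, but not on $m$. Fix $i_0$ with $\ell_{i_0}\geq y_0$. The sets $J_y$ have bounded overlap, so \eqref{lower}, Fatou's lemma and \eqref{apriori} yield
\begin{equation}\label{column}
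\sum_{y\geq y_0}y\min_{J_y}\psi_m\leq C\liminf_nn^{3/2}K^{n+m}(i_0,j)\leq C .
\end{equation}
The event $\{Z_m=j,\tau>m\}$ is determined by $(Z_n\wedge(j+1))_{1\leq n\leq m}$. By Lemma \ref{lem-mix},
\[
\psi_m(i)=i^r\binom i{j+1}\int s^{i-j-1}\sigma_m(ds),\qquad i\geq j+1,
\]
for a finite measure $\sigma_m$ on $[0,1]$. This formula extends $\psi_m$ smoothly to real $i>j+1$. For $d=0,1,2$, the quantity $(i|\log s|)^ds^{i/2}$ is bounded. Hence, for each $R>2$,
\begin{equation}\label{harnack}
\psi_m(i)+i|\psi_m'(i)|+i^2|\psi_m''(i)|\leq C_R\,\psi_m(i')\quad\text{if }i'\geq2(j+1)\text{ and }2i'\leq i\leq Ri'.
\end{equation}
Fix a large integer $y_1$ and put $\phi_m(x)=\psi_m(Ne^x)\chi(x-y_1)$. Then $\|\phi_m\|_y=0$ for $y<y_1$. By \eqref{harnack},
\[
\|\phi_m\|_y\leq C\min_{J_{y-b_0-2}}\psi_m\qquad\text{for }y\geq y_1 .
\]
So $\sup_m\omega_{\phi_m}(\infty)<\infty$ by \eqref{column}. By \eqref{apriori}, $\|\phi_m\|_y\to0$ as $m\to\infty$ for each $y$. Since $\eta(y)\to0$, these two facts imply
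\[
\sum_y(y+1)\eta(y+1)\|\phi_m\|_y\longrightarrow0\qquad\text{as }m\to\infty .
\]
On the states above $N$, the difference $\psi_m-\phi_m$ is $O(m^{-3/2})$ and vanishes outside $I_1\cup\dots\cup I_{y_1}$. Fix $i>N$ and write
\[
K^{n+m}(i,j)=K^n\phi_m(i)+K^n(\psi_m-\phi_m)(i).
\]
By \eqref{apriori}, \eqref{sigmas} and \eqref{mainterm}, the uniform distance from $(n^{3/2}K^{n+m}(i,j))_n$ to $\cA$ tends to $0$ as $m\to\infty$. As $\cA$ is closed and invariant under shifts, $(K^n(i,j))_n\in\cS$.

Part b) for $i>N$ follows by dominated convergence from \eqref{apriori}, which also gives $n^{3/2}|K^ng(i)|\leq C\ell_i$. For $i\leq N$, write $K^{n+1}g(i)=\sum_{i'}K(i,i')K^ng(i')$ and use dominated convergence again.

\medskip\noindent\emph{Step 6: the total mass.}
Take $\phi=1$ in \eqref{duhamel}. Then
\[
u_n(x)=\int_{-1}^0\chi'(t)\,\bP(x-t+L_n\geq0)\,dt .
\]
By \eqref{rw1}, $\sqrt n\,u_n(x)$ converges for every $x$, and the limit is at least $c(1+x)$ for $x\geq0$. Also
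\[
\|u_n\|_z\leq C\bP(z+1+L_n\geq0)\leq C\min\big(1,(z\vee1)/\sqrt{n+1}\big).
\]
Applying \eqref{defect} to each $u_n$ separately, and then \eqref{apriori}, we obtain
\[
\sqrt n\,|\Sigma_n^{(1)}|\leq C\ell_i\,\eta(\ell_i),\qquad \sqrt n\,|\Sigma_n^{(2)}|\leq\frac{C\ell_i}{n}\sum_{l=1}^n\eta(\sqrt l)\longrightarrow0 .
\]
Moreover $\sqrt n\,\Sigma_n^{(1)}$ converges, by the same domination as in Step 4. So $\sqrt n\,K^n1(i)$ converges for $i>N$. It is bounded by $C\ell_i$, and its limit is at least $\ell_i(c-C\eta(\ell_i))$. The states $i\leq N$ are treated as in Step 5.
\end{proof}

\subsection{Proof of Theorem \ref{thm-small}}\label{ss-small}

Take $N\geq\max(k,o)$, and let $B$ be the set of states in $[1,N]$ accessible from $k$. Fix $\lambda>0$. For $A\subset B$ and $i,j\in B$, put $F_0^A(i,j)=0$ and
\[
F_n^A(i,j)=\lambda^{-n}\p_i(Z_n=j,\ Z_l\notin A\text{ for }0<l<n),\qquad n\geq1 .
\]
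In particular $F_n^B(i,j)=\lambda^{-n}\p_i(\tau=n,Z_n=j)$. Let $v\in B\setminus A$ and $A'=A\cup\{v\}$. Decomposing at the visits to $v$ gives
\begin{equation}\label{elim}
F^A(i,j)=F^{A'}(i,j)+F^{A'}(i,v)*\sum_{l\geq0}F^{A'}(v,v)^{*l}*F^{A'}(v,j).
\end{equation}

\begin{lemma}\label{lem-elim}
Let $\mathcal B$ be $\cE$ or $\cS$, and suppose that all the $F^B(i,j)$ belong to $\mathcal B$. If $\lambda>\gamma_k$, then so do all the $F^{\varnothing}(i,j)$. If $\lambda=\gamma_k$ and $r_k<\infty$, then so do all the $F^{\{o\}}(i,j)$.
\end{lemma}

\begin{proof}
We remove the states one at a time, keeping $o$ in the second case. By \eqref{elim} and Lemma \ref{lem-seq}, it suffices to check that $\sum_nF_n^{A'}(v,v)<1$.

Let $v\in\cI$. Since $\p_v(Z_n=v)\leq\gamma_*^n$, the generating function of the first return to $v$ is at most $1$ at the point $1/\gamma_*$. This suffices if $\lambda>\gamma_*$. If $\lambda=\gamma_*$, then $o\in\cI\cap A$. The returns passing through $o$ have positive weight and are excluded, so the inequality is again strict.

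Let $v\notin\cI$. By Lemma \ref{lem-class} a), $v\geq k$ and the sum equals $\e p_1^v/\lambda$. This is less than $1$ if $\lambda>\e p_1^k$. Otherwise $\lambda=\e p_1^k$ and $v>o=k$. As $r_k<\infty$, we have $\e p_1^k\geq c_s>\p(p_1=1)$ for some $s$. Hence $\p(0<p_1<1)>0$ and $\e p_1^v<\e p_1^k$.
\end{proof}

We now prove the theorem. We may suppose that $j$ is accessible from $k$, and take $N\geq j$. Let $\lambda=\gamma_k$, $f=F^{\{o\}}(o,o)$ and $U=\sum_{l\geq0}f^{*l}$. Then $U_n=\gamma_k^{-n}\p_o(Z_n=o)$. Thus $U_n\leq1$, $U_n^{1/n}\to1$, $\sum_nf_n\leq1$ and $f_1>0$. By \eqref{elim}, for $n\geq1$,
\begin{equation}\label{renewal}
\gamma_k^{-n}\p_k(Z_n=j)=F_n^{\{o\}}(k,j)+\big(F^{\{o\}}(k,o)*U*F^{\{o\}}(o,j)\big)_n .
\end{equation}
If $j$ is accessible from $o$, none of the three factors is the zero sequence.

a) Suppose that $c_s<\gamma_k$ for some $s$ satisfying $\CC(s)$. This is so in the strong regime. By \eqref{lyap} and Lemma \ref{lem-elim}, all the $F^{\{o\}}$ belong to $\cE$ when $N$ is large. If $\sum_nf_n<1$, then $U\in\cE$, which contradicts $U_n^{1/n}\to1$. So $f$ is an aperiodic probability law with finite mean. By the renewal theorem $U_n$ has a positive limit, and \eqref{renewal} gives the result.

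This argument also shows that $r_k>0$, as announced. Indeed, if $r_k=0$, then $\gamma_k=1>\e p_1^k$ and $c_s<1$ for small $s>0$. The equality $\sum_nf_n=1$ would make $o=o_*$ recurrent, although $p(o_*,0)>0$.

b) Suppose that $c_r'=0$, where $r=r_k$. By Lemma \ref{lem-class}, $\gamma_k=c_r=\gamma_*$ and $o=o_*$. For $i,i'\in B$,
\[
F_n^B(i,i')=c_r^{-1}i^{-r}K^{n-1}g(i),\qquad\text{where }g(l)=l^rp(l,i').
\]
By \eqref{killed}, $g(l)=O(l^{-\delta})$. Proposition \ref{prop-zero} b) and Lemma \ref{lem-elim} show that all the $F^{\{o\}}$ belong to $\cS$.

One way to return to $o$ is to follow a shortest path to a fixed large state $i$, to stay above $N$ until a final visit to the finite set $J$, and then to jump to $o$. Since $p(l,o)>0$ for all $l\geq1$, Proposition \ref{prop-zero} a) gives
\begin{equation}\label{flower}
\liminf_nn^{3/2}f_n>0 .
\end{equation}
In the weak regime $\sum_nf_n<1$. Hence $U\in\cS$ and $U\geq f$, and the result follows from \eqref{renewal} and \eqref{flower}.

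In the intermediate regime $\sum_nf_n=1$. The sequence $n^{3/2}f_n$ is bounded and has a positive Ces\`aro limit. Summation by parts gives $\sum_{l>n}f_l\sim cn^{-1/2}$ for some $c>0$. For an aperiodic law with this tail and with $f_n=O(n^{-3/2})$, Doney's strong renewal theorem \cite[Theorem B]{Do} states that $U_n\sim(\pi c)^{-1}n^{-1/2}$. We conclude by \eqref{renewal} and Lemma \ref{lem-seq} b). \qed

\subsection{Proof of Theorem \ref{thm-main}}\label{ss-main}

Here we prove everything except the necessity in c). Let
\[
h_n(j)=\e_j[Z_n^{-r};\tau>n].
\]
Decomposing at the last visit to $B$, we get
\begin{equation}\label{lastexit}
H_{k,n}(r)=\sum_{j\in B}\sum_{l=0}^n\p_k(Z_l=j)\,h_{n-l}(j).
\end{equation}
Let $i>N$ be accessible from $o$, and let $j$ be the last state in $B$ on a path from $o$ to $i$. Then $j$ is accessible from $o$, and for some $l\geq1$,
\begin{equation}\label{transfer}
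h_{n+l}(j)\geq c\,h_n(i)\qquad\text{for all }n .
\end{equation}
So a positive or infinite limit for large $i$ in Proposition \ref{prop-pos} or \ref{prop-zero} c) passes to some $j\in B$ accessible from $o$.

\medskip\noindent\emph{The case $r<r_k$.}
By Lemma \ref{lem-class}, $c_r'<0$. Apply \eqref{lyap} with $s$ slightly larger than $r$, and Lemma \ref{lem-elim} with $\lambda=c_r>\gamma_k$. They show that $c_r^{-l}\p_k(Z_l=j)$ decays exponentially. Since $c_r^{-n}h_n(j)=j^{-r}K^n1(j)$, Proposition \ref{prop-pos}, \eqref{lastexit} and \eqref{transfer} show that $c_r^{-n}H_{k,n}(r)$ has a limit $C(k,r)\in(0,\infty]$. This limit is finite exactly when $\DD_1(r)$ holds.

We have $c_r^{-n}H_{k,n}(r)=\e_k^{(r)}[W_n^{-r};Z_n>0]$, so $\e_k^{(r)}[W^{-r};\cN]\leq C(k,r)$ by Fatou's lemma. For the converse, note that $0<\e^{(r)}X<\infty$ and $\e^{(r)}|\log\bar p|<\infty$. Under these conditions the quenched extinction probability is a.s.\ less than $1$ \cite{SW,AK}. Hence $s(i)=\p_i^{(r)}(\cN)\to1$ as $i\to\infty$. As $\e_i^{(r)}W\leq i$, Jensen's inequality gives $\e_i^{(r)}[W^{-r};\cN]\geq i^{-r}s(i)^{1+r}$. By the Markov property,
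\[
\e_k^{(r)}[W^{-r};\cN]\geq c_r^{-n}\e_k[Z_n^{-r}s(Z_n)^{1+r};Z_n>0].
\]
The right side tends to $C(k,r)$, because $c_r^{-n}\p_k(Z_n=j)\to0$ for each $j\geq1$.

\medskip\noindent\emph{The case $r=r_k$.}
In the strong regime, $\gamma_k^{-l}\p_k(Z_l=j)\to q_{k,j}$, and $\gamma_k^{-n}h_n(j)$ has a limit $h(j)\in[0,\infty]$ by Proposition \ref{prop-pos}. Under $\DD_1(r)$ all the $h(j)$ are finite, and \eqref{lastexit} gives
\[
\frac{H_{k,n}(r)}{n\gamma_k^n}\longrightarrow\sum_{j\in B}q_{k,j}h(j).
\]
The limit is positive by \eqref{transfer}. If $\DD_1(r)$ fails, then $h(j)=\infty$ for some $j$ with $q_{k,j}>0$, and the ratio tends to infinity.

In the other two regimes, assume $\DD_2(r)$. Then $\sqrt n\,\gamma_k^{-n}h_n(j)$ converges by Proposition \ref{prop-zero} c). Now \eqref{main} follows from \eqref{lastexit}, Theorem \ref{thm-small}, Lemma \ref{lem-seq} b) and \eqref{transfer}.

\medskip\noindent\emph{The case $r>r_k$.}
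In the strong regime, \eqref{lyap} with $s\in(r_k,r)$ close to $r_k$ shows that $(\gamma_k^{-n}h_n(j))\in\cE$. In the other regimes this sequence belongs to $\cS$, by Proposition \ref{prop-zero} b) applied at $r_k$ with $g(l)=l^{r_k-r}$. In all cases \eqref{lastexit}, Theorem \ref{thm-small} and Lemma \ref{lem-seq} give a finite limit. It is positive because $H_{k,n}(r)\geq o^{-r}\p_k(Z_n=o)$. \qed

\begin{remark}\label{rem-tie}
For $k\in\cI$, the bound on first returns used in Lemma \ref{lem-elim} gives $\e p_1^k\leq p(k,k)<\gamma_*$. So if \eqref{notie} fails, then $k\notin\cI$, $p(k,k)=\gamma_k$, and the process never returns to $k$ after leaving it. Part a) of Theorem \ref{thm-main} does not use \eqref{notie}. For $r\geq r_k$, take $o=o_*$. The only step of the above proof that fails is the removal of $v=k$ in Lemma \ref{lem-elim}, and it is restored by replacing $p(k,k)$ with $0$. The moments $\hat H_l$ of the modified kernel satisfy $H_{k,n}(r)=\sum_{l\leq n}\gamma_k^{n-l}\hat H_l$. Hence the conditions in b) and c) imply \eqref{main} with $A_{k,n}(r)$ replaced by $\sum_{l=1}^n\gamma_k^{n-l}A_{k,l}(r)$.
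\end{remark}

\subsection{Proof of the necessity in Theorem \ref{thm-main} c)}\label{ss-nec}

Let $r=r_k$, so that $c_r=\gamma_k$ and $c_r'=0$. Assume \eqref{main} for all orders at least $r$. In this section a state $j\geq1$ is identified with $x=\log j$, and $\bar K(i,j)=c_r^{-1}(i/j)^rp(i,j)$ is the kernel without killing at $N$.

\medskip\noindent\emph{Step 1: occupation measures.}
For $0<\eps<1/2$ let
\[
\nu_\eps=s_\eps\sum_{n\geq0}(1-\eps^2)^n\bar K^n(k,\cdot),
\]
where $s_\eps=\eps$ in the intermediate regime and $s_\eps=1$ in the weak regime. We have $(1-\eps^2)\nu_\eps\bar K\leq\nu_\eps$. The assumed asymptotics show that $\nu_\eps(1)\leq C/\eps$, and that $\nu_\eps(e^{-\beta x})$ is bounded away from $0$ and $\infty$ for each $\beta>0$.

Along a sequence $\eps\to0$, the measures $\nu_\eps$ therefore converge pointwise to a nonzero measure $\nu$. It satisfies $\nu\bar K\leq\nu$, and $\nu(e^{-\beta x})<\infty$ for all $\beta>0$. In particular $\nu$ charges every state of $\cI$.

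Fix $\alpha\in(0,\delta/2)$ with $(2r+1)\alpha+\alpha^2\leq r(r+1)/2$. We have $c'_{r-\alpha}<0$ and $c_{r-\alpha}>c_r$. For a large $i\in\cI$, Proposition \ref{prop-pos} gives $H_{i,n}(r-\alpha)\geq c\,c_{r-\alpha}^n$. Since $\nu(e^{\alpha x})\geq\nu(\{i\})\,i^rc_r^{-n}H_{i,n}(r-\alpha)$ for all $n$, we get
\begin{equation}\label{nuinf}
\nu(e^{\alpha x})=\infty .
\end{equation}

\medskip\noindent\emph{Step 2: a test function.}
Let $\varrho(x)=1/\cosh(\alpha x)$ and $\varphi(x)=\int\varrho(t)(x-t)^+dt$. Then $\varphi''=\varrho$ and $\varphi(x)\leq Ce^{\alpha x}$. For $2\leq a<Y$ put
\[
v(x)=\varphi(x-a)-2\varphi(x-Y)+\varphi(x-2Y+a).
\]
This is the convolution of $\varrho$ with the tent function of slopes $\pm1$ on $[a,2Y-a]$. Hence
\[
0\leq v\leq C\min(Y,e^{\alpha(x-a)}),\qquad |v'|\leq\alpha v,\qquad |v''|\leq\alpha^2v,
\]
and $v(x)\geq cx$ for $2a\leq x\leq Y$. We have $\bE X=0$ and $e^{-\alpha|t|}\leq\varrho(x+t)/\varrho(x)\leq e^{\alpha|t|}$. So Taylor's formula gives
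\[
c\varrho(x)\leq\bE\varphi(x+X)-\varphi(x)\leq C\varrho(x).
\]
For $G(t)=t^{-r}v(x+\log t)$, formula \eqref{Gsecond} and the choice of $\alpha$ show that $G''(t)$ lies between two positive multiples of $t^{-r-2}v(x+\log t)$. In \eqref{onestep}, the term with $\kappa_j$ is therefore nonnegative, and the term with $\rho_j$ is $O(e^{\alpha(x-a)}e^{-\delta x})$. Put
\[
\tilde\Delta(j)=\int_{j^{-1/2}}^{j^{1/2}}t^{-r-2}\kappa_j(t)\,dt .
\]
Combining these estimates, we obtain for $x=\log j$
\begin{equation}\label{test}
\bar Kv(j)-v(x)\geq c\varrho(x-a)-C\varrho(x-Y)+cx\tilde\Delta(j)\one_{\{4a\leq x\leq Y/2\}}-Ce^{-\alpha a}e^{-\alpha x},
\end{equation}
with constants independent of $a$ and $Y$.

\medskip\noindent\emph{Step 3: a lower bound for $\nu$.}
For fixed $Y$ we have $v=O(e^{-\alpha x})$. So $\nu(v)<\infty$ and $\nu(\bar Kv-v)\leq0$. By \eqref{test},
\[
C\nu(\varrho(\cdot-Y))\geq c\,\nu(\varrho(\cdot-a))-Ce^{-\alpha a}.
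\]
By \eqref{nuinf} and Fatou's lemma, $e^{\alpha a}\nu(\varrho(\cdot-a))\to\infty$ as $a\to\infty$. Fix $a$ for which the right side is positive. Then $\nu(\varrho(\cdot-Y))\geq c$ for all $Y>a$.

Integrate this over $Y\in[z,2z]$. If $x\geq0$ lies outside $[z/2,3z]$, then $|x-Y|\geq(x+z)/4$. Such points contribute at most $2ze^{-\alpha z/4}\nu(e^{-\alpha x/4})$, which tends to $0$. Thus
\begin{equation}\label{nulower}
\nu(z/2\leq x\leq3z)\geq cz\qquad\text{for large }z .
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
For small $\eps$ and $Y\in[1/\eps,2/\eps]$ we have $\nu_\eps(\bar Kv-v)\leq2\eps^2\nu_\eps(v)\leq C$. The average of $\nu_\eps(\varrho(\cdot-Y))$ over these $Y$ is at most $C\eps\,\nu_\eps(1)\leq C$. So \eqref{test} gives
\[
\nu_\eps\big(x\tilde\Delta;\ 4a\leq x\leq1/(2\eps)\big)\leq C,
\]
and $\nu(x\tilde\Delta)<\infty$ by Fatou's lemma. By Lemma \ref{lem-one} a), $\Delta(j)\leq C\tilde\Delta(j)+Cj^{-\delta/2}$. Hence $\nu(x\Delta(e^x))<\infty$.

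Apply \eqref{nulower} to the disjoint intervals given by $z=7^l$. We get $\sum_l7^{2l}\Delta(e^{3\cdot7^l})<\infty$. Since $\Delta$ is nonincreasing, $\sum_zz\Delta(e^{3z})<\infty$, which is $\DD_2(r)$. \qed

\section{Applications}\label{sec-appl}

\begin{proof}[Proof of Theorem \ref{thm-appl}]
Let $g(j)=O(j^{-r})$ with $r>r_k$, and choose $r'\in(r_k,r)$. By Theorem \ref{thm-main},
\[
\e_k[|g(Z_n)|;Z_n>J]\leq CJ^{r'-r}A_{k,n}(\infty)\qquad\text{for all }J,n\geq1 .
\]
Together with Theorem \ref{thm-small}, this gives
\begin{equation}\label{transferg}
\lim_{n\to\infty}\frac{\e_k[g(Z_n);Z_n>0]}{A_{k,n}(\infty)}=\sum_{j\geq1}q_{k,j}\,g(j).
\end{equation}
Part a) is the case $g(j)=j^{-r}$. Part c) is the case $g(j)=\p(M_j-m_0\in D)$, because $(m_n,(N_{n,i})_i)$ is independent of $Z_n$.

For b), take $g(j)=\p_j(T_0<\infty)$, so that $\e_k[g(Z_n);Z_n>0]=\p_k(n<T_0<\infty)$ and $g(o)>0$. Since $c_{r_k}=\gamma_k<1$, there is $s>r_k$ satisfying $\CC(s)$ and $c_s<1$. Fix $N$ large. We have
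\[
\p_i(Z_1\leq N)\leq\e e^{-i\bar p}+(N/i)^sc_s(i)\leq Ci^{-s}.
\]
By \eqref{lyap},
\[
g(j)\leq\p_j(\tau<\infty)\leq C\sum_{n\geq0}\e_j[Z_n^{-s};\tau>n]\leq Cj^{-s}.
\]
So \eqref{transferg} applies.
\end{proof}

\end{document}
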